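\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HI}{\mathcal H_{\rm I}}
\newcommand{\HII}{\mathcal H_{\rm II}}

\title{\bf Complete Quantum Solution of a Family of Chaotic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jain, Gr\'emaud and Khare found four exact eigenfunctions for each member of a
family of billiards whose chaos is inferred from numerical evidence. We obtain
\emph{all} the eigenfunctions of a family of time-independent systems whose chaos
is proved. The systems consist of $n$ charges in a magnetic field on a torus whose
shape is a dynamical variable. At every positive energy, each orbit outside one
hypersurface has at least $n$ positive Lyapunov exponents. We treat two
Hamiltonians. One is a magnetic Schr\"odinger operator, and it reduces exactly to
a confluent Heun equation. The other has one more coupling, quartic in the momenta.
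Its eigenfunctions are theta series and its whole spectrum is given by an
elementary formula. Along an infinite sequence of values of Planck's constant,
every basis state spreads uniformly over the manifold that carries the chaos.
\end{abstract}

\section{Introduction}

Eigenfunctions of chaotic systems are usually described statistically, for
instance as random waves \cite{berry}, because formulae for them are rare. Jain,
Gr\'emaud and Khare \cite{jgk} turned a many-body problem on a circle \cite{jk}
into a family of billiards and, using the states of \cite{ezung}, wrote down four
eigenfunctions of each. These are a few low-lying states out of infinitely many,
and the evidence for chaos is numerical. Later work gave a few states for
interactions of longer range \cite{tjk} and infinite families in a harmonic trap
\cite{enciso}, but no complete set.

Other exact results are limited in different ways. Maass \cite{maass} constructed
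explicit series for eigenfunctions on certain hyperbolic surfaces, but they form a
vanishing fraction of the spectrum. Billiards with a point scatterer \cite{seba}
can be solved, but their Kolmogorov--Sinai (KS) entropy is zero. Quantum cat maps
\cite{hb,eckhardt,dgi,kr} and the driven system of \cite{weigert} are solvable and
chaotic, but they are not time-independent Hamiltonians. Closest to our problem,
Bolsinov, Dullin and Veselov \cite{bdv} expressed all Laplace eigenfunctions of
Sol-manifolds through Mathieu functions. The geodesic flow there has positive
topological entropy, yet it is integrable \cite{bt} and its KS entropy vanishes.

Our objective is a complete solution for time-independent systems with compact
energy surfaces and positive KS entropy. We know of no earlier solution of this
kind for a Schr\"odinger operator. For every $n\ge1$ we consider two Hamiltonians,
$\HI$ and $\HII$, with $2n+1$ degrees of freedom. The first is a magnetic
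Laplacian. Both have a constant of motion $K$. Flux quantization requires
$\hbar=1/(2\pi N)$ with $N$ a positive integer. We prove the following.
\begin{enumerate}
\item[(a)] For either Hamiltonian, every orbit with $K\neq0$ has at least $n$
positive Lyapunov exponents. The KS entropy is positive at every energy $E>0$.
\item[(b)] For every $N$, the functions (\ref{psiII}) are a complete orthonormal
set of eigenfunctions of $\HII$, with the energies (\ref{EII}). A complete set for
$\HI$ is given by (\ref{general}) and (\ref{heun}).
\item[(c)] If $N$ is a prime congruent to $\pm1$ modulo $12$, the coefficients and
phases in these formulae are given by (\ref{hecke}). Every resulting basis state
obeys the equidistribution bound (\ref{equi}).
\end{enumerate}

Several ingredients are due to others. For $n=1$, the classical flow of $\HI$ is
the magnetic flow of Butler and Paternain \cite{bp}, who found its extra integral
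and proved that its KS entropy is positive. The transform (\ref{zak}) is that of
Weil, Brezin and Zak, a standard tool on solvmanifolds \cite{brezin}. The link
between theta functions and cat maps is in \cite{zelditch}, and Landau levels on
deformed tori are studied in \cite{asz}. The cat map eigenvectors and their
equidistribution go back to \cite{dgi,kr}. What we add is the exact separation of
the quantum Hamiltonians, which turns these ingredients into complete eigenbases,
and the orbit-by-orbit statement (a) for all $n$.

Section 2 introduces the systems. Section 3 proves (a), and Section 4 proves (b)
and (c). Section 5 discusses consequences and limitations.

\section{From Charged Particles to Guiding Centres}

Put $\omega=\sqrt3$, $\lambda=2+\omega$ and $L=\ln\lambda$. The map
$A(x,y)=(2x+y,\,3x+2y)$ preserves area and multiplies $y\pm\omega x$ by
$\lambda^{\pm1}$. Take $n$ points $(x_j,y_j)$ of the unit torus and one further
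coordinate $z$, with the identification
\begin{equation}\label{glue}
\big((x_j,y_j)_{j\le n},\,z\big)\sim\big((A(x_j,y_j))_{j\le n},\,z+L\big).
\end{equation}
This defines a closed manifold $M$ of dimension $2n+1$. It carries the metric
\begin{equation}\label{metric}
ds^2=dz^2+\frac1{2\omega}\sum_j\Big[e^{-2z}(dy_j+\omega\,dx_j)^2
+e^{2z}(dy_j-\omega\,dx_j)^2\Big]
\end{equation}
and the magnetic field $\sum_j dx_j\wedge dy_j$. Thus $z$ changes the shape of the
torus at fixed area, and the particles are coupled through $z$.

We use the vector potential $\mathcal A=\frac12\sum_j(x_jdy_j-y_jdx_j)$, which is
invariant under $A$. The kinetic momenta of a particle are $\pi_x=p_x+y/2$ and
$\pi_y=p_y-x/2$, with $\{\pi_x,\pi_y\}=1$. Their orthonormal components are
\begin{equation}
Q=e^{z}\,\frac{\omega\pi_y+\pi_x}{\sqrt{2\omega}},\qquad
P=e^{-z}\,\frac{\omega\pi_y-\pi_x}{\sqrt{2\omega}} .
\end{equation}
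These are unchanged by (\ref{glue}). Collect them into vectors
$Q,P\in\mathbb R^n$, and write $W=p_z$ and $D=Q\cdot P$. The two Hamiltonians are
\begin{equation}\label{ham}
\HI=\tfrac12W^2+\tfrac12(Q^2+P^2),\qquad
\HII=\tfrac12(W-D)^2+\tfrac12(Q^2+P^2).
\end{equation}
The first is the kinetic energy in the metric (\ref{metric}). In the second, the
term $D$ cancels the transitions between Landau levels that a change of shape
would cause, as in transitionless driving \cite{berry2}.

Introduce the guiding centre of each particle, and the quantity $K$, by
\begin{equation}
X=x+\pi_y,\qquad Y=y-\pi_x,\qquad K=W-D .
\end{equation}
The variables $X,Y$ have zero Poisson bracket with $\pi_x,\pi_y,z$ and $W$. Since
$\{Q,W\}=Q=\{Q,D\}$ and $\{P,W\}=-P=\{P,D\}$, the variable $K$ has zero bracket
with $Q$ and $P$. So $(Y_j,X_j)$, $(z,K)$ and $(Q_j,P_j)$ are canonical pairs, and
\begin{equation}\label{sep}
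\HI=\tfrac12(K+D)^2+\tfrac12(Q^2+P^2),\qquad
\HII=\tfrac12K^2+\tfrac12(Q^2+P^2).
\end{equation}
Because $\det A=1$, the pair $(X,Y)$ transforms in the same way as $(x,y)$. Hence
$(X,Y,z)$ is a point of $M$, and the phase space is the product of $M$ with the
space $\mathbb R^{2n+1}$ of the variables $(K,Q,P)$. For $E>0$, each energy
surface is the product of $M$ with a $2n$-sphere.

\section{Family of Classical Flows}

By (\ref{sep}), $K$ is conserved and $(Q,P)$ obey closed equations. The guiding
centres stay constant, except that they are mapped by $A^{\mp1}$ each time $z$
advances by $\pm L$. Let $z$ run over the real line, and let $v$ be the time
average of $\dot z$.

Displace one guiding centre along an eigenvector of $A$, keeping $z,K,Q,P$ fixed.
The displacement is constant in time, so by (\ref{metric}) its length is
proportional to $e^{z}$ or to $e^{-z}$. Each particle therefore contributes the
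Lyapunov exponents $v$ and $-v$. To prove (a), we show that $v$ exists and has the
sign of $K$.

For $\HII$ this is immediate, since $\dot z=K$. Here the oscillators $(Q,P)$
separate exactly, as the centre of mass does in \cite{jgk}. After they are
removed, the energy surface consists of two copies of $M$. The motion on each is
the suspension of the $n$-fold product of $A$, which is an ergodic Anosov flow.

For $\HI$ we have $\dot z=W=K+D$. Put $I=\frac12(Q^2+P^2)$ and
$G=\frac12(Q^2-P^2)$. The squared angular momentum
$\ell^2=Q^2P^2-D^2=I^2-D^2-G^2$ is conserved, and $\{G,D\}=2I$. Thus $(D,G)$
follows a planar Hamiltonian flow with area element $dD\,dG/2I$ and Hamiltonian
\begin{equation}
h=\tfrac12(K+D)^2+\sqrt{D^2+G^2+\ell^2}.
\end{equation}
This function is convex, tends to infinity at infinity, and has a unique minimum.
Its other level sets are closed convex curves. There are three cases.

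First, suppose that $\ell=0$ and that the level set contains the origin. The orbit
then sits at, or tends to, the fixed point $Q=P=0$. Hence $v=K$.

Second, suppose that the orbit sits at a minimum where $I>0$. Then
$\partial h/\partial D=0$ gives $D=-IW$, so $v=W=K/(1+I)$.

In the remaining case the orbit is periodic on a regular level curve $h=E$. Let
$\Omega(E,K)$ be the area it encloses. The period is $\partial_E\Omega$, and the
integral of $W=\partial h/\partial K$ over one period is $-\partial_K\Omega$.
Therefore
\begin{equation}\label{v}
v=-\frac{\partial_K\Omega}{\partial_E\Omega}.
\end{equation}
The substitution $G=\sqrt{D^2+\ell^2}\,\sinh\alpha$ gives $dG/I=d\alpha$. Hence
$\Omega=\int_0^\infty\Lambda_\alpha(K)\,d\alpha$, where $\Lambda_\alpha(K)$ is the
length in $D$ of the chord that the line $W-D=K$ cuts from the set
\begin{equation}
\Big\{(D,W):\ \tfrac12W^2+\cosh\alpha\,\sqrt{D^2+\ell^2}\le E\Big\}.
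\end{equation}
This set is convex and symmetric about the origin, and its boundary contains no
straight segment. So $\Lambda_\alpha$ is even in $K$ and strictly concave on its
support. For $K>0$ it is non-increasing, and its right derivative is negative
wherever $\Lambda_\alpha(K)>0$. The latter holds for all small $\alpha$, because
$E$ exceeds the minimum of $h$. It follows that $\partial_K\Omega<0$ for $K>0$,
and by symmetry $\partial_K\Omega>0$ for $K<0$. By (\ref{v}), $v$ has the sign of
$K$.

The set $K=0$ has measure zero in every energy surface with $E>0$. For a smooth
flow preserving a smooth measure on a closed manifold, Pesin's formula
\cite{pesin} equates the KS entropy to the mean sum of the positive exponents.
Thus $h_{KS}\ge n\langle|v|\rangle>0$, which completes the proof of (a).

\section{Family of Quantum Hamiltonians}

We quantize (\ref{ham}) with $p=-i\hbar\nabla$ and
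$D=\frac12(Q\cdot P+P\cdot Q)$. A wave function is invariant under (\ref{glue}),
and in the coordinates of each particle it satisfies
\begin{equation}\label{bc}
\psi(x+1,y)=e^{i\pi Ny}\psi(x,y),\qquad \psi(x,y+1)=e^{-i\pi Nx}\psi(x,y).
\end{equation}
The particles are distinguishable. We write $e_N(a)=e^{2\pi ia/N}$. The main step
is to show that the canonical transformation of Section 2 has an exact unitary
counterpart that respects these boundary conditions.

Consider one particle at fixed $z$. For a vector $c\in\mathbb C^N$, indexed by the
integers modulo $N$, and a function $w\in L^2(\mathbb R)$, put
\begin{equation}\label{zak}
Z[c,w](x,y)=e^{-i\pi Nxy}\sum_{a\in\mathbb Z}c(a)\,e^{2\pi iay}\,w(x-a/N).
\end{equation}
The conditions (\ref{bc}) say that $e^{i\pi Nxy}\psi$ is periodic in $y$, with
Fourier coefficients obeying $g_{a+N}(x+1)=g_a(x)$. By Parseval's identity, $Z$ is
therefore a unitary map from $\mathbb C^N\otimes L^2(\mathbb R)$ onto the
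one-particle space. Differentiating (\ref{zak}) shows that $\pi_x$ and $\pi_y$ act
only on $w(t)$, as $-i\hbar\partial_t$ and $-t$.

Next, define a unitary Fresnel transform depending on $z$:
\begin{align}
(\mathcal F_zu)(t)&=\int\Gamma(t,q)\,e^{z/2}u(e^zq)\,dq,\label{fresnel}\\
\Gamma(t,q)&=(2\omega N^2)^{1/4}
\exp\big[i\pi N(\omega t^2+2\sqrt{2\omega}\,tq+q^2)\big].\nonumber
\end{align}
The kernel satisfies
\[
(-\omega t-i\hbar\partial_t)\Gamma=\sqrt{2\omega}\,q\,\Gamma,\qquad
(-\omega t+i\hbar\partial_t)\Gamma=\sqrt{2\omega}\,i\hbar\,\partial_q\Gamma .
\]
So $Q$ and $P$ act on $u(q)$ as $q$ and $-i\hbar\partial_q$, for every $z$.
Differentiation of (\ref{fresnel}) gives
$-i\hbar\,\partial_z\mathcal F_z=\mathcal F_zD$, with
$D=-i\hbar(q\partial_q+\frac12)$. Consequently, in the new representation,
\begin{equation}\label{Kop}
K=W-D=-i\hbar\,\partial_z .
\end{equation}

It remains to impose (\ref{glue}), which reads
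$\psi(\cdot\,,z+L)=\psi(A^{-1}\cdot\,,z)$. Write $A=BJB$, with $B(x,y)=(x,y+2x)$
and $J(x,y)=(y,-x)$. Then
\begin{align}
Z[c,w]\circ B^{-1}&=Z\big[e_N(-a^2)c(a),\ e^{2\pi iNt^2}w(t)\big],\\
Z[c,w]\circ J^{-1}&=Z\Big[N^{-1/2}\sum_{b\bmod N}e_N(ab)c(b),\
N^{1/2}\!\int e^{-2\pi iNtt'}w(t')\,dt'\Big].
\end{align}
The first identity follows by completing the square. For the second, the $a$-th
Fourier coefficient in $y$ of $e^{i\pi Nxy}Z[c,w](-y,x)$ is
\[
\sum_{b\in\mathbb Z}c(b)\int_0^1e^{2\pi i[(Nx-a)y+bx]}\,w(-y-b/N)\,dy .
\]
With $t=x-a/N$ and $t'=-y-b/N$, the bracket equals $ab/N-Ntt'$. As $b$ runs over a
residue class, the ranges of $t'$ fill the real line once. This gives the
identity.

Composition with $A^{-1}$ thus acts on $c$ by the matrix
$N^{-1/2}e_N(-a^2+ab-b^2)$, and on $w$ by the kernel
$N^{1/2}e^{2\pi iN(t^2-tt'+t'^2)}$. Using $2-\lambda^{-1}=\omega$ and
$1-2\omega\lambda^{-1}=\lambda^{-2}$, a Fresnel integral gives
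\begin{equation}
N^{1/2}\!\int e^{2\pi iN(t^2-tt'+t'^2)}\,\Gamma(t',q)\,dt'
=e^{i\pi/4}\lambda^{-1/2}\,\Gamma(t,q/\lambda).
\end{equation}
So this kernel turns $\mathcal F_z$ into $e^{i\pi/4}\mathcal F_{z+L}$, and
\begin{equation}\label{U}
Z[c,\mathcal F_zu]\circ A^{-1}=Z[Uc,\mathcal F_{z+L}u],\qquad
U_{ab}=\frac{e^{i\pi/4}}{\sqrt N}\,e_N(-a^2+ab-b^2).
\end{equation}
The function $u$ is unchanged. The whole effect of the identification is the
unitary matrix $U$, which is a quantum cat map \cite{hb}.

Now apply $Z$ and $\mathcal F_z$ to every particle. Wave functions on $M$
correspond unitarily to functions $f(z)$ with values in
$(\mathbb C^N)^{\otimes n}\otimes L^2(\mathbb R^n)$ such that
$f(z+L)=U^{\otimes n}f(z)$. Choose an orthonormal eigenbasis of $U$, and let
$c_1,\dots,c_n$ be any members of it, with $Uc_j=e^{i\theta_j}c_j$. By Fourier
expansion in $z$, the Hilbert space is the orthogonal sum of the sectors
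\begin{align}
\psi&=L^{-1/2}e^{i\kappa z/\hbar}\,
Z^{\otimes n}\big[c_1\otimes\dots\otimes c_n,\ \mathcal F_z^{\otimes n}u\big],
\qquad u\in L^2(\mathbb R^n),\label{general}\\
\kappa&=\frac{\hbar}{L}\,(\theta_1+\dots+\theta_n+2\pi k),\qquad k\in\mathbb Z .
\label{kappa}
\end{align}
In such a sector, by (\ref{Kop}), the Hamiltonians act on $u$ as in (\ref{sep})
with $K$ replaced by $\kappa$. Moreover, $\psi$ is smooth exactly when $u$ is a
Schwartz function, because the covariant derivatives act as $q$,
$-i\hbar\nabla_q$ and $\kappa+D$.

For $\HII$, the problem for $u$ is a harmonic oscillator. We insert the generating
function of the Hermite polynomials $H_m$ in (\ref{fresnel}) and carry out the
Gaussian integral. The result is
\[
\mathcal F_z\big[H_m(q/\sqrt\hbar)\,e^{-q^2/2\hbar}\big](t)
=i^m\tau_2^{1/4}e^{i(m+\frac12)\varphi}\,
H_m\big(t\sqrt{\tau_2/\hbar}\big)\,e^{i\tau t^2/2\hbar},
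\]
where
\begin{equation}
\varphi=\arctan e^{-2z},\qquad \tau=\sqrt3\,e^{2i\varphi},\qquad
\tau_2=\mathrm{Im}\,\tau=\sqrt3/\cosh2z .
\end{equation}
Up to constant phases, the normalized eigenfunctions and their energies are
\begin{align}
\psi&=L^{-1/2}e^{i\kappa z/\hbar}\prod_{j=1}^n\Theta_{m_j}^{c_j}(x_j,y_j,z),
\label{psiII}\\
E&=\frac{\hbar^2}{2L^2}\Big(\sum_j\theta_j+2\pi k\Big)^2
+\hbar\sum_j\big(m_j+\tfrac12\big),\label{EII}
\end{align}
with $m_j=0,1,2,\dots$ and
\begin{align}
\Theta_m^c={}&\frac{(2N\tau_2)^{1/4}}{\sqrt{2^mm!}}\,
e^{i(m+\frac12)\varphi-i\pi Nxy}\nonumber\\
&\times\sum_{a\in\mathbb Z}c(a)\,H_m\Big(\sqrt{2\pi N\tau_2}\,(x-a/N)\Big)\,
e^{i\pi N\tau(x-a/N)^2+2\pi iay}.
\end{align}
The Hermite functions are complete in every sector, so no state is missing. Since
all these eigenfunctions are smooth, $\HII$ is essentially self-adjoint on smooth
wave functions.

For $\HI$, the equation in a sector is
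\begin{equation}\label{red}
\big[(\kappa+D)^2+q^2-\hbar^2\nabla_q^2\big]u=2Eu,\qquad
D=-i\hbar\big(q\cdot\nabla_q+\tfrac n2\big).
\end{equation}
The operator $\HI$ is elliptic on a closed manifold, so it has a complete set of
smooth eigenfunctions. Their components in the sectors are again eigenfunctions.
Hence (\ref{red}) has a complete set of Schwartz solutions. By rotational symmetry
we may take $u=S_l(q)F(\rho)$, where $\rho=q^2$ and $S_l$ is a homogeneous
harmonic polynomial of degree $l$. For $n=1$ this means $S_0=1$ or $S_1=q$.

Put $\mu=l+n/2$ and $\sigma=\frac12(\mu+i\kappa/\hbar)$. On $F$, the operator
$\kappa+D$ acts as $-2i\hbar(\rho\partial_\rho+\sigma)$, and $\nabla_q^2$ acts as
$4(\rho\partial_\rho^2+\mu\partial_\rho)$. Thus
\begin{equation}\label{heun}
\rho(1+\rho)F''+\big[\mu+(2\sigma+1)\rho\big]F'
+\Big[\sigma^2+\frac{2E-\rho}{4\hbar^2}\Big]F=0 .
\end{equation}
This is a confluent Heun equation. Smoothness at $q=0$ selects the solution
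$F=\sum_{p\ge0}F_p\rho^p$, continued along $\rho\ge0$, where $F_{-1}=0$, $F_0=1$
and
\begin{equation}
(p+1)(p+\mu)F_{p+1}
=\frac{F_{p-1}}{4\hbar^2}-\Big[(p+\sigma)^2+\frac{E}{2\hbar^2}\Big]F_p .
\end{equation}
Conversely, if $S_lF$ is square-integrable, (\ref{general}) is a weak solution of
$\HI\psi=E\psi$, and by ellipticity it is an eigenfunction. The energies are
therefore exactly the values of $E$ for which
$\int_0^\infty|F|^2\rho^{\mu-1}d\rho$ is finite.

For $n=1$, the substitution $u=(1+q^2)^{-i\kappa/2\hbar}R(q)$ turns (\ref{red})
into
\begin{equation}
\hbar^2\big[(1+q^2)R'\big]'
+\Big[2E+\frac{\hbar^2}4-q^2-\frac{\kappa^2}{1+q^2}\Big]R=0 .
\end{equation}
This is the spheroidal equation of order $i\kappa/\hbar$ in the variable $iq$.

The eigenvectors of $U$ are finite sums for every $N$ \cite{hb,eckhardt}. To see
this, note that $e^{2\pi iX}$ and $e^{2\pi iY}$ act in (\ref{zak}) only on $c$, by
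\begin{equation}\label{clock}
c(a)\mapsto e_N(a)c(a)\qquad\mbox{and}\qquad c(a)\mapsto c(a-1).
\end{equation}
The operators $T_\nu=e^{2\pi i(\nu_1X+\nu_2Y)}$, $\nu\in\mathbb Z^2$, therefore
span all $N\times N$ matrices and depend only on $\nu$ modulo $2N$. Conjugation by
$U$ transforms $\nu$ by the inverse transpose of $A$. If $d$ is the order of $A$
modulo $2N$, it follows that $U^d$ is a scalar. For each $d$-th root $e^{i\theta}$
of that scalar, the columns of $\sum_{p=0}^{d-1}e^{-ip\theta}U^p$ span the
corresponding eigenspace. This completes the proof of (b).

Now let $N\equiv\pm1\pmod{12}$ be prime. There are infinitely many such $N$, and
for each of them there is an $r$ with $r^2\equiv3\pmod N$. Working modulo $N$, put
$\epsilon=2+r$ and
\begin{equation}
b_s(a)=N^{-1/2}\,e_N\Big(-\frac{ra^2}2+as-\frac{s^2}{4r}\Big).
\end{equation}
The $N$ vectors $b_s$ are orthonormal. Completing the square in (\ref{U}), with
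$2-\epsilon^{-1}=r$ and $1-2r\epsilon^{-1}=\epsilon^{-2}$, gives
\[
Ub_s=\zeta\,b_{s/\epsilon},\qquad
\zeta=e^{i\pi/4}N^{-1/2}\sum_{a\bmod N}e_N(-\epsilon a^2/2).
\]
Since $2\epsilon=(1+r)^2$ is a square, the Gauss sum equals $\sqrt N$ for
$N\equiv1$ and $-i\sqrt N$ for $N\equiv-1$. So $\zeta=e^{\pm i\pi/4}$ for
$N\equiv\pm1\pmod{12}$. An orthonormal eigenbasis of $U$ is therefore
\begin{equation}\label{hecke}
b_0\quad(e^{i\theta}=\zeta),\qquad
c_\chi=\frac1{\sqrt{N-1}}\sum_{s\neq0}\chi(s)\,b_s\quad
\big(e^{i\theta}=\zeta\chi(\epsilon)\big),
\end{equation}
where $\chi$ runs over the $N-1$ multiplicative characters modulo $N$.

Finally, take $\nu\ne0$ with $3|\nu|^2<N$. Then $\nu_1^2-3\nu_2^2$ is not divisible
by $N$, so both residues $\nu_\pm=\nu_1\pm r\nu_2$ are non-zero. By (\ref{clock}),
$T_\nu b_s=e_N(\nu_-s/2r)\,b_{s+\nu_+}$, up to a phase independent of $s$. Hence
$\langle b_0,T_\nu b_0\rangle=0$, and
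\begin{equation}
|\langle c_\chi,T_\nu c_\chi\rangle|=\frac1{N-1}\,
\Big|\sum_{s\neq0,-\nu_+}\chi\Big(\frac{s}{s+\nu_+}\Big)\,
e_N\Big(\frac{\nu_-s}{2r}\Big)\Big| .
\end{equation}
For trivial $\chi$, the sum has modulus at most $2$. Otherwise it is a mixed
character sum with one zero, one pole and a non-constant linear phase, and Weil's
bound \cite{weil} for such a sum is $2\sqrt N$.

On $0\le z<L$, the state (\ref{general}) is a tensor product of the vectors $c_j$
and a function of $(z,q)$. Let $\mathcal O$ be any bounded operator on the last
factor. Let $\nu^{(1)},\dots,\nu^{(n)}$ be integer vectors, not all zero, with
$3|\nu^{(j)}|^2<N$. For every normalized basis state of either Hamiltonian we
obtain
\begin{equation}\label{equi}
\big|\langle\psi,\ T_{\nu^{(1)}}\otimes\dots\otimes T_{\nu^{(n)}}
\otimes\mathcal O\ \psi\rangle\big|\le\frac{2\sqrt N}{N-1}\,\|\mathcal O\| .
\end{equation}
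The distribution of $z$ is exactly uniform. As $\hbar\to0$ along these primes, the
point $(X,Y,z)$ therefore becomes uniformly distributed over $M$ in every basis
state. This proves (c).

\section{Summary}

One mechanism accounts for both the chaos and the solvability. A circuit of $z$
applies the cat map to the guiding centres. Classically this stretches distances
by $\lambda$. Quantum mechanically it applies the finite matrix $U$, whose
eigenphases enter only through the quantization rule (\ref{kappa}). We draw two
consequences.

\medskip\noindent
{\it From the levels to the Lyapunov exponent.}
Fix all quantum numbers in (\ref{EII}) except $k$. Then
$E_{k+1}-E_{k-1}=4\pi\hbar\kappa/L$. The orbits of $\HII$ with $K=\kappa$ have the
exponent $|\kappa|$. So the classical exponent equals
$L\,|E_{k+1}-E_{k-1}|/4\pi\hbar$, with no semiclassical approximation.

\medskip\noindent
{\it From a magnetic field to free motion.}
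Take $n=1$, and give the circle bundle of unit flux over $M$ the metric
$ds^2+(d\vartheta+\mathcal A)^2$, with $\vartheta$ taken modulo $1$. Geodesics with
$p_\vartheta\neq0$ project, after a constant rescaling of time, to orbits of
$\HI$. By (a), almost every geodesic of this closed four-manifold has a positive
Lyapunov exponent. On functions $e^{2\pi iN\vartheta}\psi$ with $N>0$, the
operator $-\Delta$ acts as $(2\pi N)^2(2\HI+1)$. Negative $N$ follows by complex
conjugation, and $N=0$ is the problem solved in \cite{bdv}. We thus have all the
eigenfunctions of a single Laplace--Beltrami operator whose geodesic flow has
positive KS entropy.

\medskip
The result has three limitations. Our systems differ from the billiards of
\cite{jgk}, about which we prove nothing new. They are chaotic in the sense of
positive Lyapunov exponents almost everywhere, but they are not ergodic on the
full energy surface, since $K$ is conserved. Lastly, elementary energies are
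obtained only for $\HII$. For the Schr\"odinger operator $\HI$, the energies are
characteristic values of an ordinary differential equation, as for the elliptic
billiard, and the eigenfunctions involve the transform (\ref{fresnel}).

\end{document}
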